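\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\map}{\dashrightarrow}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\operatorname{ev}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\title{Linear varieties of minimal rational tangents\\ and extension of $\p^{d+1}$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
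\maketitle

\begin{abstract}
We study smooth complex projective $n$-folds with a minimal covering family of rational curves whose tangent directions at a general point form a linear space of dimension $d$. By a theorem of Araujo, these curves define a $\p^{d+1}$-bundle on some dense open subset. We prove that if $n\le 2d+3$, the bundle extends to every point that lies on no degenerate curve of the family. This bound is sharp, and we classify the exceptions when $n=2d+4$. For an unsplit family they are isolated fibers of a morphism onto a smooth projective variety, and each is isomorphic to $\p^{d+2}$ or to the Grassmannian of lines in $\p^{d+2}$.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$, and let $H$ be a minimal covering family of rational curves on $X$. Thus $H$ is a dominating component of $\operatorname{RatCurves}^n(X)$ whose members through a general point form a proper family. We call its members $H$-curves. Suppose that, for general $x\in X$, the variety $\cC_x\subset\p(T_xX)$ of tangent directions to $H$-curves is a linear subspace of dimension $d$.

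Araujo proved in \cite[Theorem 1.1]{araujo} that some dense open subset of $X$ carries a $\p^{d+1}$-bundle structure such that every $H$-curve meeting this subset is a line in a fiber. There is a largest such subset, and we denote its bundle structure by $\varphi^0:X^0\to T^0$. Our aim is to determine $X^0$.

There is one visible obstruction. Let $\Delta\subset X$ be the union of the supports of the reducible or nonreduced cycles that are limits of $H$-curves. This closed set is disjoint from $X^0$, and it is empty exactly when $H$ is unsplit, that is, proper. Our first result restricts any further obstruction.

\begin{thm}\label{main}
Suppose that $\cC_x$ is a linear subspace of dimension $d$ for general $x\in X$.
\begin{enumerate}
\item If $n\le 2d+3$, then $X^0=X\setminus\Delta$. In particular, if $H$ is also unsplit, then $X$ is a $\p^{d+1}$-bundle over a smooth projective variety.
\item For arbitrary $n$, let $Z$ be an irreducible component of $X\setminus X^0$ not contained in $\Delta$. Then $Z$ has codimension at least $2$, and
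\[
\dim f(Z)\le n-2d-4
\]
for every morphism $f:X\to Y$ that contracts the $H$-curves.
\end{enumerate}
\end{thm}

Our second result describes the first dimension in which such a component can occur. We write $\Gr(c,r)$ for the Grassmannian of $c$-dimensional subspaces of $\mathbb C^r$, and $S$ for its tautological subbundle.

\begin{thm}\label{boundary}
In the setting of Theorem~\ref{main}, suppose that $n=2d+4$. Let $Z$ be an irreducible component of $X\setminus X^0$ not contained in $\Delta$, and let $c$ be its codimension.
\begin{enumerate}
\item Either $c=2$ or $c=d+2$. There is a dominant rational map $j:\Gr(c,d+3)\map Z$ which, outside a subset of codimension at least $2$, is an immersion into $X$ with normal bundle $S$.
\item If $H$ is unsplit, then $j$ is an isomorphism and $N_{Z/X}\cong S$. Moreover, $\varphi^0$ extends to a morphism from $X$ onto a smooth projective variety, and every irreducible component of $X\setminus X^0$ is a whole fiber of it.
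\end{enumerate}
\end{thm}

Both cases occur for every $d$.

\begin{example}
Let $c\in\{2,d+2\}$, $M=\Gr(c,d+3)$ and $X=\p(S\oplus\cO_M)\subset M\times\p^{d+3}$. Then $\dim X=2d+4$. The projection $X\to\p^{d+3}$ is a $\p^{d+1}$-bundle away from one point, over which the fiber is $M$, with normal bundle $S$. The lines in the general fibers have degree one for $\cO(1,1)$, so they belong to an unsplit family. For this family $\cC_x\cong\p^d$ is linear and $X\setminus X^0=M$. Products of $X$ with smooth projective varieties show that the bounds in Theorem~\ref{main} are sharp for all $d$ and all $n\ge 2d+4$.
\end{example}

We apply these results to contractions of maximal length.

\begin{cor}\label{contraction}
Let $f:X\to Y$ be the contraction of an extremal ray of a smooth complex projective variety, with $k=\dim X-\dim Y>0$. Suppose that $-K_X\cdot C\ge k+1$ for every rational curve $C$ contracted by $f$. Then the locus over which $f$ is not a $\p^k$-bundle has codimension at least $k+2$ in $Y$. At a general point of any component of this locus of codimension $k+2$, the variety $Y$ is smooth and the reduced fiber is $\p^{k+1}$ or $\Gr(2,k+2)$.
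\end{cor}

For unsplit $H$, Araujo showed that $X\setminus X^0$ has codimension at least $2$ \cite[Theorem 3.4]{araujo}. The other closely related results start from a contraction, or from a polarization of degree one on the curves. Fujita proved that equidimensional scrolls are projective bundles \cite[Lemma 2.12]{fujita}, and H\"oring and Novelli extended this to equidimensional contractions of maximal length \cite[Theorem 1.3]{HN}. When the $H$-curves are lines in a projective embedding, the range $n\le 2d+2$ is covered by work of Ein \cite{ein} and Wi\'sniewski \cite{wisniewski}; see also \cite{NO}. Scrolls whose fiber dimension jumps by at most one are studied in \cite{BW}. The case $\dim Y\le k+1$ of Corollary~\ref{contraction} was conjectured in \cite[\S1.3]{HN}, as a counterpart of a conjecture of Beltrametti and Sommese on scrolls \cite[14.1.10]{BS}. Theorems~\ref{main} and~\ref{boundary} assume neither a contraction nor such a polarization, and unsplitness is needed only in Theorem~\ref{boundary}(2). We do not classify the components $Z$ when $n>2d+4$.

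The proofs go as follows. We blow up $Z$ at its general point and run Mori's reconstruction of projective space \cite{mori} in families. The fibers of $\varphi^0$ specialize to projective spaces in the projectivized normal bundle of $Z$. By bend-and-break, two of these meet in $Z$ along linear subspaces, and a Chern class computation bounds the dimension of the intersection. When $n=2d+4$, any two of them meet. We then recover the Grassmannian by intersecting one of them with a pencil of the others.

Section~\ref{sec:curves} contains the tools for extending projective bundles. Theorem~\ref{main} is proved in section~\ref{sec:normal}, and Theorem~\ref{boundary}(1) in section~\ref{sec:boundary}. The remaining statements are proved in section~\ref{sec:unsplit}.

\medskip
\noindent{\it Notation.} The ground field is $\mathbb C$. We set $k=d+1$ and $m=n-k$. For a vector bundle $V$, we write $\p(V)$ for the bundle of lines in $V$, and $\mathbf P(V)=\p(V^\vee)$. A $\p^k$-bundle is a smooth projective morphism with fibers $\p^k$. An immersion is an unramified morphism, not necessarily injective. We often omit pullbacks of bundles from the notation.

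\section{Rational curves through a moving point}\label{sec:curves}

Let $V\to T$ be a $\p^k$-bundle on a dense open subset of $X$ such that every $H$-curve meeting $V$ is a line in a fiber. The lines in the fibers form an irreducible family containing the general $H$-curve, so they are all $H$-curves. The fiber through $x$ is therefore the union of the $H$-curves through $x$. As the fibers have trivial normal bundle, $T$ is an open subset of the Hilbert scheme of $X$. Hence all such bundles glue, and this defines $\varphi^0:X^0\to T^0$. Since $\varphi^0$ is proper, a limit of $H$-curves that meets $X^0$ is a line in a fiber. So $X^0\cap\Delta=\varnothing$.

Let $\cM$ be the moduli space of pairs $(f,a)$, where $f:\p^1\to X$ is birational onto an $H$-curve and $a\in\p^1$. These pairs have no automorphisms, so $\cM$ carries a universal $\p^1$-bundle with a section. The map $\ev:\cM\to X$, $(f,a)\mapsto f(a)$, is proper over $X\setminus\Delta$. It follows that
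\[
X^1=\{x\in X\setminus\Delta : df_a\neq0 \text{ for all } (f,a)\in\ev^{-1}(x)\}
\]
is open. It contains $X^0$. Taking tangent directions defines a proper morphism $\tau:\ev^{-1}(X^1)\to\p(T_{X^1})$.

\begin{prop}\label{facts}
The following statements hold.
\begin{enumerate}
\item If $x\notin\Delta$ and $x'\ne x$, only finitely many $H$-curves contain $x$ and $x'$.
\item The morphism $\tau$ is finite.
\item Let $Z\not\subset\Delta$ be an irreducible closed subset that contains all $H$-curves through its general point. Then $Z$ meets $X^1$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is bend-and-break \cite[II.5]{kollar}. The arguments for (2) and (3) are due to Kebekus \cite{kebekus}. We recall them because we need them at special points of $X$.

Consider the ruled surface given by a nonconstant family of $H$-curves over a smooth complete curve. If a section is contracted to a point of $X$, it has negative self-intersection, and every other section then has positive self-intersection. In particular $\tau^*\cO(-1)$ is negative on every complete curve in a fiber of $\ev$. This proves (2).

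Suppose that (3) fails. Then there is an irreducible closed subset $\cM'\subset\cM$ of pairs with $df_a=0$ and $f(\p^1)\subset Z$, such that $\ev(\cM')$ is dense in $Z$. Embed $X$ in a projective space. For $(f,a)\in\cM'$, a hyperplane avoiding $f(a)$ pulls back to a divisor on the affine line $\p^1\setminus\{a\}$. The barycenter of this divisor is independent of the hyperplane, because the ratio of two linear forms has zero derivative at $a$. The barycenters form a section of the universal curve $\cU'\to\cM'$, disjoint from the marked one.

Since $\dim\cU'>\dim Z$ and $Z\not\subset\Delta$, a general point of $\cU'$ lies on a complete curve contracted by $\cU'\to Z$. This curve parametrizes a nonconstant family of $H$-curves, as each $f$ has only finitely many critical points. The resulting ruled surface has a contracted section, and two further sections which are disjoint. Disjoint sections have opposite self-intersections, so they cannot both be positive. This is a contradiction.
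\end{proof}

The next lemma is a relative form of Mori's argument in \cite{mori}. Lines through a section are used in a similar way in \cite[\S3]{HN}.

\begin{lemma}\label{extension}
Let $W$ be a smooth variety, $\beta:W\to X^1$ a morphism and $W^0\subset W$ a dense open subset. Let $P^0\to W^0$ be a $\p^k$-bundle with a section $o$. Let $Q:P^0\to X$ be a morphism with $Q\circ o=\beta$ that maps each line through a point $o(w)$ birationally onto an $H$-curve. Then $dQ$ embeds $\cF=o^*T_{P^0/W^0}$ in $\beta^*T_X|_{W^0}$. If $\cF$ extends to a subbundle of $\beta^*T_X$, then $(P^0,o,Q)$ extends over $W$ with the same properties.
\end{lemma}

\begin{proof}
The first assertion follows from the definition of $X^1$. The lines through $o$ give a lift of $\p(\cF)\to\p(T_{X^1})$ through $\tau$, defined over $W^0$. As $\tau$ is finite and $\p(\cF)$ is normal, the lift extends to a morphism $\p(\cF)\to\cM$.

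Pulling back the universal curve, we get a $\p^1$-bundle over $\p(\cF)$ with a section whose normal bundle is $\cO(-1)$. Let $W_1\subset W$ be an affine open set on which $\cF$ is trivial. Since $H^1(\p^{k-1}\times W_1,\cO(1))=0$, the $\p^1$-bundle over $\p^{k-1}\times W_1$ is $\p(\cO\oplus\cO(-1))$. This is the blowup of $\p^k\times W_1$ along a constant section. The blowdowns glue to a $\p^k$-bundle over $W$. The evaluation map is constant on the fibers of the blowdown, so it descends to this bundle.
\end{proof}

\begin{lemma}\label{leaves}
Let $V$ be a smooth quasi-projective variety, $T$ a finite disjoint union of smooth varieties, and $Q:\p^k\times T\to V$ an \'etale morphism. Suppose that a distribution on a dense open subset of $V$ pulls back to the tangent bundle of the factor $\p^k$. Then $Q$ embeds each $\p^k\times\{t\}$, and the images are the fibers of a $\p^k$-bundle structure on the image of $Q$, with smooth quasi-projective base.
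\end{lemma}

\begin{proof}
The distribution extends to a regular foliation on the image of $Q$. Each $\p^k\times\{t\}$ is a finite \'etale cover of a leaf, of degree one because $\chi(\cO_{\p^k})=1$. The leaves have trivial normal bundle, so $T\to\operatorname{Hilb}(V)$ is \'etale. The universal family over its image maps to $V$ by an injective \'etale morphism.
\end{proof}

\begin{lemma}\label{criterion}
Let $\nu:\p^k\to X$ be an immersion with trivial normal bundle that maps some line birationally onto an $H$-curve. Then $\nu(\p^k)$ is a fiber of $\varphi^0$.
\end{lemma}

\begin{proof}
The bundle $\nu^*T_X$ is globally generated and $H^1(\nu^*T_X)=0$. So there is a smooth locally closed subvariety $T\subset\Hom(\p^k,X)$ through $\nu$ for which the evaluation $Q:\p^k\times T\to X$ is \'etale. A free rational curve lies on a single component of $\Hom(\p^1,X)$. Hence the general line in this family maps onto an $H$-curve, and the general $Q(\p^k\times\{t\})$ is a fiber of $\varphi^0$.

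By Lemma~\ref{leaves}, the image $V$ of $Q$ has a $\p^k$-bundle structure that agrees generically with $\varphi^0$. An $H$-curve meeting $V$ is a limit of lines in its fibers, so it is itself such a line. Thus $V\subset X^0$.
\end{proof}

\section{The normal bundle of a component of $X\setminus X^0$}\label{sec:normal}

Fix an irreducible component $Z\not\subset\Delta$ of $X\setminus X^0$, of codimension $c$. Let $\tilde Z$ be its normalization. Let $Z^0\subset\tilde Z$ be the open set where $\tilde Z$ is smooth and $\tilde Z\to X$ is an immersion, and let $N$ be the normal bundle of this immersion. Fiber products over $\tilde Z$ are written $\times_Z$.

An $H$-curve that meets $X\setminus X^0$ is contained in it. So Proposition~\ref{facts}(3) applies to $Z$. Let $Z^1$ be the dense open set of smooth points of $Z$ that lie in $X^1$ and on no other component of $X\setminus X^0$. We also regard $Z^1$ as a subset of $Z^0$.

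Let $\beta:W\to X^0\cup Z^1$ be the blowup along $Z^1$, with exceptional divisor $\p(N|_{Z^1})$. Let $W'\subset W$ be the largest open set over which $T_{X^0/T^0}$ extends to a subbundle $\cF$ of $\beta^*T_X$. Its complement has codimension at least $2$, so $W'$ meets the exceptional divisor.

\begin{prop}\label{limit}
There are an open set $E\subset\p(N)$ containing $W'\cap\p(N|_{Z^1})$ and a $\p^k$-bundle $p:E\to D$ over a smooth variety of dimension $m-1$ such that
\begin{enumerate}
\item $\cO_{\p(N)}(-1)$ is trivial on the fibers of $p$, and
\item each line in a fiber of $p$ pushes forward to a cycle on $X$ that is a limit of $H$-curves.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma~\ref{extension} to $X^0\times_{T^0}X^0\to X^0$ with the diagonal section. We obtain a $\p^k$-bundle $P\to W'$ with a section $o$ and a morphism $Q:P\to X$.

Let $z$ be a local equation of the exceptional divisor. The fibers of $P$ over $(z=0)$ are mapped into $Z$, since their images are unions of $H$-curves meeting $Z^1$. So the ideal of $Z$ pulls back into $(z)$. It generates $(z)$ along the section $o$, and hence near $o$. Therefore $Q$ lifts near $o$ to a morphism $\tilde Q$ to $W$, with $\tilde Q\circ o=\mathrm{id}$. Its differential makes $\cF$ a subbundle of $T_{W'}$, tangent to the exceptional divisor.

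Let $w\in W'$ be a point of the exceptional divisor. Choose a smooth locally closed subvariety $T\subset W'$ of dimension $m$ through $w$, transverse to $\cF$. After shrinking $T$, the divisor $D_T=T\cap(z=0)$ is smooth and connected, and $U=P|_T\cong\p^k\times T$. Set $E_T=\p^k\times D_T$ and $q=Q|_U$. By transversality, $q$ is \'etale outside $E_T$, and $\tilde Q|_U$ is \'etale at $o(w)$.

The cokernel of $dq:T_U\to q^*T_X$ is supported on $E_T$ and has projective dimension at most $1$. So it is Cohen--Macaulay, with no associated point other than the generic point of $E_T$. Near $o(w)$ it is isomorphic to $\cO_{E_T}^{\oplus c-1}$, as for any blowup of a smooth center. Hence it is killed by $z$, and it is locally free of rank $c-1$ on the smooth variety $E_T$. The kernel of $dq$ along $E_T$ is thus a subbundle of rank $c-1$ of $T_U|_{E_T}$. It lies in $T_{E_T}$ near $o(w)$, and therefore everywhere.

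It follows that $q|_{E_T}$ has constant rank $n-c$, and that $dq$ embeds $N_{E_T/U}$ as a subbundle of $q^*T_X/dq(T_{E_T})$. By the constant rank theorem, the germ of $E_T$ at any point maps onto a smooth analytic branch of $Z$. So $E_T$ maps to $Z^0$. The ideal of this branch pulls back to $(z)$, and $q$ lifts locally to the blowup of the branch. The lift is \'etale, because the Jacobian divisor of $q$ is exactly $(c-1)E_T$.

We obtain an \'etale morphism $E_T\to\p(N)$. It pulls $\cO(-1)$ back to $N_{E_T/U}$, and it pulls the distribution $\cF$ back to the tangent bundle of $\p^k$. Now apply Lemma~\ref{leaves} to finitely many such morphisms whose images cover $W'\cap\p(N|_{Z^1})$. Properties (1) and (2) hold on each $E_T$, and so on $E$.
\end{proof}

\begin{notation}
We call the fibers of $p$ \emph{members}, and write $F_w$ for the member through $w\in E$. By Proposition~\ref{limit}(2), each member $F$ maps finitely to $Z^0$. We denote its hyperplane class by $h$. By Proposition~\ref{limit}(1), the subbundle $\cO_{\p(N)}(-1)|_F\subset N|_F$ is generated by a nowhere vanishing section $s_F$. Set
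\[
\cK=T_{E/Z^0}|_F\cong N|_F/\cO_Fs_F,\qquad \det N|_F=\det\cK=\cO_F(-e).
\]
There is an exact sequence
\begin{equation}\label{tangent}
0\to\cK\to T_F\oplus(T_{[F]}D\otimes\cO_F)\to T_{Z^0}|_F\to0.
\end{equation}
\end{notation}

\begin{lemma}\label{positive}
We have $e\ge1$. In particular $c\ge2$.
\end{lemma}

\begin{proof}
Let $F$ be a general member. The map $F\to Z^0$ is generically an immersion, so $\cK\to T_{[F]}D\otimes\cO_F$ is generically injective. Hence $e\ge0$. If $e=0$, this map identifies $\cK$ with a constant subbundle. Then $F\to X$ is an immersion whose normal bundle is an iterated extension of trivial bundles, and so is trivial. Lemma~\ref{criterion} puts its image in $X^0$, which is absurd.
\end{proof}

The variety $R=E\times_ZE$ is open in $\p(N)\times_Z\p(N)$. So it is smooth and irreducible, of dimension $n+c-2$. The morphism $R\to D\times D$ is proper, with fibers $F\times_ZF'$. Let $(w,w')\in R$ be a general point, lying over $x\in Z^1$. Let $G$ be the connected component of $F_w\times_ZF_{w'}$ through this point, and set $g=\dim G$.

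\begin{prop}\label{linear}
We have $g\le c-2$. If $g>0$, then $G\to F_w$ is a linear embedding of $\p^g$, and
\[
g=k-e,\qquad c(N|_G)=(1+h)^{-e}.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{positive} we may assume that $g>0$. By generic smoothness, $G$ is smooth and has trivial normal bundle in $R$. The map $G\to F_w$ is finite, so $h$ is ample on $G$. The bundle $T_R|_G$ is an extension of the pullback of $T_E|_{F_w}$ by that of $T_{E/Z^0}|_{F_{w'}}$. Hence
\begin{equation}\label{chernG}
c(T_G)=(1+h)^{k+1}c(N|_G),\qquad -K_G=(k+1-e)h.
\end{equation}

The members $F_w$ and $F_{w'}$ are distinct, since $c\ge2$ and members are finite over $Z^0$. So they are disjoint in $\p(N)$, and the sections $s_{F_w}$ and $s_{F_{w'}}$ are independent at every point of $G$. They span a subbundle $\cO_G^{\oplus2}\subset N|_G$. Projectivizing it gives a morphism over $Z^0$,
\[
\theta:G\times\Lambda\to\p(N),
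\]
where $\Lambda\subset\p(N_x)$ is the line through $w$ and $w'$. The set $\Lambda^0$ of those $t$ with $\theta(G\times\{t\})\subset E$ is Zariski open and contains $w$ and $w'$. As $p\circ\theta$ contracts $G\times\{w\}$, the rigidity lemma gives $\theta(G\times\{t\})\subset F_t$ for all $t\in\Lambda^0$.

Set $y_0=(w,w')$, and let $y\in G$ be a point with image $x'\ne x$ in $X$. For $t\in\Lambda^0$, let $\ell_t\subset F_t$ be the line through $\theta(y_0,t)$ and $\theta(y,t)$. Since $x\notin\Delta$, it maps birationally onto an $H$-curve through $x$ and $x'$. By Proposition~\ref{facts}(1), this curve $C$ does not depend on $t$.

The map to the normalization of $C$ identifies the family of the lines $\ell_t$ with $\p^1\times\Lambda^0$. The sections $\theta(y_0,\cdot)$ and $\theta(y,\cdot)$ become constant, and the map to $Z^0$ is independent of $t$ because $\tilde Z\to X$ is finite. The graph of the resulting isomorphism $\ell_w\cong\ell_{w'}$ is therefore a rational curve in $G$, of $h$-degree one, joining $y_0$ to $y$.

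For very general $y$ the restriction of $T_G$ to this curve is ample \cite[II.3.11]{kollar}. Thus $k+1-e\ge g+1$. The theorem of Kobayashi and Ochiai \cite{KO} now gives $k-e=g$ and $(G,h)\cong(\p^g,\cO(1))$. By \eqref{chernG}, $c(N|_G)=(1+h)^{-e}$. Since $e\ge1$, we get $c_g(N|_G)\ne0$. As $N|_G$ has rank $c$ and a trivial subbundle of rank $2$, this forces $g\le c-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The codimension of $Z$ is at least $2$ by Lemma~\ref{positive}. By Proposition~\ref{linear}, the image $I$ of $R$ in $D\times D$ satisfies
\begin{equation}\label{incidence}
\dim I=n+c-2-g\ge n.
\end{equation}
A morphism $f:X\to Y$ contracting the $H$-curves contracts all members. So it induces a morphism $D\to Y$ with dense image in $f(Z)$. The irreducible variety $I$ dominates $D$ and lies in $D\times_YD$. Therefore
\[
n\le\dim I\le2\dim D-\dim f(Z)=2(n-d-2)-\dim f(Z).
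\]
This proves (2). Taking $f$ constant, we see that $Z$ can exist only if $n\ge2d+4$, which proves (1).
\end{proof}

\section{The case $n=2d+4$}\label{sec:boundary}

We keep the notation of section~\ref{sec:normal} and assume that $n=2k+2$. Then $\dim D=k+1$, so equality holds in \eqref{incidence}. Thus $R\to D\times D$ is surjective, and
\[
g=c-2,\qquad \dim Z=2k-g,\qquad \operatorname{rank}\cK=g+1\le k.
\]
Our first goal is to show that $e=1$. We begin with two properties of $N$.

\begin{lemma}\label{vanishing}
Let $C$ be a connected reduced projective scheme with a morphism to a member $F$. A section of $N|_C$ that vanishes at one point is zero. Consequently $N^\vee|_F$ is nef.
\end{lemma}

\begin{proof}
Let $s$ be such a section. For small $\varepsilon\in\mathbb C$, the section $s_F+\varepsilon s$ defines a map from $C$ to the preimage in $E$ of an affine neighborhood of $[F]$. Its composition with $p$ is constant. Looking at a zero of $s$, we see that the map takes values in $F$. Since $F$ is finite over $Z^0$, the map is independent of $\varepsilon$. So $s$ is a constant multiple of $s_F$, and $s=0$.

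If $N^\vee|_F$ were not nef, then $N$ would have a line subbundle of positive degree on some smooth projective curve mapping to $F$. On a suitable cyclic cover this subbundle has a nonzero section, which must vanish somewhere. This contradicts the first assertion.
\end{proof}

\begin{lemma}\label{common}
Let $C\to Z^0$ be a nonconstant morphism from a smooth irreducible curve, sending $a\in C$ to $x$. The points $w\in E\cap\p(N_x)$ for which $(a,w)$ is not isolated in $C\times_ZF_w$ lie in a hyperplane of $\p(N_x)$.
\end{lemma}

\begin{proof}
Suppose that $w_1,\dots,w_c$ are independent points of this kind. After replacing $(C,a)$ by a finite cover, we have lifts $C\to F_{w_i}$ sending $a$ to $w_i$. They extend to the smooth completion $\bar C$. The sections $s_{F_{w_i}}$ of $N|_{\bar C}$ are independent at $a$, so $\deg N|_{\bar C}\ge0$. This contradicts $e\ge1$.
\end{proof}

Write $c_i(\cK^\vee)=b_ih^i$, so that $b_0=1$ and $b_1=e$. The use of Chern polynomial identities as in the next proof goes back to Tango \cite{tango}.

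\begin{lemma}\label{numerics}
Suppose that $g>0$. Then one of the following holds.
\begin{enumerate}
\item $e=1$, $g=k-1$, $b_0=\dots=b_k=1$ and $\cK\cong\Omega_F(1)$.
\item $e=2$, $g=1$, $k=3$ and $b_1=b_2=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the class of $\cO(1)$ on $\p(N|_F)$. It is nef by Lemma~\ref{vanishing}, so the anticanonical class $cA+(g+1)h$ is ample. By the basepoint-free theorem, $A$ is semiample. The open subset $F\times_ZE$ of $\p(N|_F)$ is proper over $D$, and $A$ is trivial on its fibers. Hence $A^{k+2}=0$.

The Segre numbers $\sigma_i=A^{c-1+i}h^{k-i}$, for $0\le i\le k$, are therefore nonnegative, and they vanish for $i>e$. Set $\sigma(t)=\sum\sigma_it^i$ and $\kappa(t)=\sum b_i(-t)^i$. These integer polynomials have degrees at most $e$ and $g+1$, and $\kappa\sigma\equiv1$ modulo $t^{k+1}$. As $e+g+1=k+1$ and $\kappa$ is nonconstant,
\[
\kappa(t)\sigma(t)=1-\gamma t^{k+1},\qquad\gamma\ne0.
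\]
So $\kappa(t)=\prod_{i=0}^g(1-y_it)$, where the $y_i$ are distinct $(k+1)$-st roots of $\gamma$. Let $\varrho$ be their common absolute value. Proposition~\ref{linear} gives $\kappa\equiv(1+t)^{-e}$ modulo $t^{g+1}$, that is,
\[
b_i=\binom{e+i-1}{i}\qquad(0\le i\le g).
\]

Suppose that $g\ge2$. Since $\bar y_i=\varrho^2/y_i$, we have $b_ib_{g+1}=\varrho^{2i}b_{g+1-i}$. Comparing $i=1$ and $i=2$ gives
\[
\varrho^2=\frac{b_2b_g}{b_1b_{g-1}}=\frac{(e+1)(e+g-1)}{2g}.
\]
On the other hand $\sum y_i^2=b_1^2-2b_2=-e$, and each $y_i^2/\varrho^2$ is a root of unity. So the rational number $e/\varrho^2$ is an integer. It lies strictly between $0$ and $2$, hence equals $1$. This equation reads $(e-1)(g-e-1)=0$. If $g=e+1$, then $\sigma(t)=(1+t)^e$. As $\sigma$ has simple roots, $e=1$ in this case too.

Suppose that $g=1$, so that $e=k-1$. Let $r\le k+1$ be the order of the root of unity $\zeta=y_0/y_1\ne1$. The number $e^2/b_2=2+\zeta+\zeta^{-1}$ is rational and nonzero. So it equals $1$, $2$ or $3$, and $r$ equals $3$, $4$ or $6$ respectively. We have
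\[
\sigma_i=\frac{y_0^{i+1}-y_1^{i+1}}{y_0-y_1}\qquad(0\le i\le k).
\]
Thus $\sigma_{r-1}=0$ and $\sigma_{r-2}>0$. If $r\le k$, then $\sigma_r=-b_2\sigma_{r-2}<0$, which is impossible. So $r=k+1$, and $(k,e,b_2)$ is $(2,1,1)$, $(3,2,2)$ or $(5,4,16/3)$. The last triple is excluded because $b_2$ is an integer.

Finally, if $e=1$, then $\sigma(t)=1+t$ and $b_0=\dots=b_k=1$. The bundle $\cK^\vee$ is nef of rank $k$ and degree $1$, so it is uniform of type $(1,0,\dots,0)$. A uniform bundle of rank $k$ on $\p^k$ is split or is a twist of the tangent or cotangent bundle \cite{EHS}. Since $b_2\ne0$, we get $\cK\cong\Omega_F(1)$.
\end{proof}

Next we study a pencil of members. Let $x\in Z^1$ be general and let $\Lambda\subset\p(N_x)$ be a general line. By Lemma~\ref{extension}, the family of members $F_t$, for $t\in\Lambda\cap E$, extends to a $\p^k$-bundle $\pi:\Sigma\to\Lambda$. It comes with a morphism to $\tilde Z$ and a section $o$ contracted to $x$. Write
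\[
\Sigma=\mathbf P\bigl(\cO(a_0)\oplus\dots\oplus\cO(a_k)\bigr),\qquad 0=a_0\le\dots\le a_k.
\]
Let $\xi$ be the tautological class and $\eta$ the class of a fiber. An ample class on $X$ pulls back to a nef class which is trivial on $o$, and so to a multiple of $\xi$.

If exactly $r+1$ of the $a_i$ vanish, the contracted sections are parametrized by $\p^r$. For general $w,w'\in\Lambda$ they give a copy of $\p^r$ in $G$. Conversely, each point of $G$ gives a contracted section, by the proof of Proposition~\ref{linear}. Hence
\begin{equation}\label{splitting}
a_0=\dots=a_g=0<a_{g+1}.
\end{equation}

Let $\Sigma^0\subset\Sigma$ be the preimage of $Z^0$. The variety $\Sigma\times_ZE$ is open in a $\p^{c-1}$-bundle over $\Sigma^0$, so it is smooth and irreducible. Its map to $\Lambda\times D$ is proper and surjective. The fibers $\Sigma_t\times_ZF$ of this map have dimension at least $g$ at every point. We shall use the following observation.
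\begin{itemize}
\item[$(*)$] Let $t\in\Lambda$, and let $Y$ be the zero set of a nonzero section of $N$ on $\Sigma^0_t$. Then $Y\times_ZF=\varnothing$ for a general member $F$.
\end{itemize}
Indeed, $Y\times_ZE$ is a proper closed subset of the irreducible variety $\Sigma_t\times_ZE$. By Lemma~\ref{vanishing} it is a union of connected components of fibers over $D$. For dimension reasons it cannot dominate $D$.

For $t\in\Lambda\cap E$, a vector in the line $t\subset N_x$ extends uniquely to a multiple of $s_{F_t}$. This defines a homomorphism $s:\pi^*\cO_\Lambda(-1)\to N$ on $\pi^{-1}(\Lambda\cap E)$. Along $o$ it is the tautological inclusion.

\begin{lemma}\label{regular}
The homomorphism $s$ extends to $\Sigma^0$, and it has no zero on $o$.
\end{lemma}

\begin{proof}
It is enough to show that $s$ has no pole along any fiber of $\pi$.

Suppose first that $g=0$, so that $c=2$. Let $\bar D$ be a projective compactification of $D$. Let $\bar E$ be the normalization, in the function field of $E$, of the closure of the image of $E$ in $\bar D\times\tilde Z$. The generic fibers of $\bar E$ and $\p(N)$ over $Z$ are birational regular projective curves. So $\bar E\cong\p(N)$ over a neighborhood of the general point $x$.

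Since $\bar E$ is finite over $\bar D\times\tilde Z$, the map $\Sigma\map\bar E$ is a morphism. Near $o$, the image of $s$ therefore lies in a line subbundle of $N$, namely the pullback of $\cO_{\p(N)}(-1)$. As a rational map of line bundles, $s$ has a divisor supported on fibers of $\pi$. This divisor is zero, because $s$ is the identity along $o$.

Now suppose that $g>0$ and that $s$ has a pole along $\Sigma_t$. Multiplying by a positive power of a local parameter at $t$, we obtain a nonzero section of $N$ on $\Sigma^0_t$ whose zero set $Y$ contains $o(t)$. By $(*)$, the set $\Sigma^0_t\setminus Y$ contains a complete subvariety of dimension at least $g$. This subvariety misses the closure of $Y$ in $\Sigma_t\cong\p^k$, so $\dim Y\le k-g-1=e-1$.

For each $w\in E\cap\p(N_x)$, the connected component of $\Sigma_t\times_ZF_w$ through $(o(t),w)$ maps finitely into $Y$, by Lemma~\ref{vanishing}. It has dimension at least $g$ at that point. So $g\le\dim Y\le e-1$, and Lemma~\ref{numerics} gives $g=\dim Y=1$. Apply Lemma~\ref{common} to the finitely many branches of $Y$ at $o(t)$. It shows that $E\cap\p(N_x)$ lies in a finite union of hyperplanes, a contradiction.
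\end{proof}

\begin{prop}\label{pencil}
We have $e=1$. Moreover, let $F$ be a general member and $\Gamma$ a connected component of $\Sigma\times_ZF$. Then $\Gamma$ is smooth, $s$ has no zero on $\Gamma$, and $\Gamma\to\Lambda$ is surjective with connected fibers.
\end{prop}

\begin{proof}
Apply generic smoothness to $\Sigma\times_ZE\to D$. It shows that $\Gamma$ is smooth of dimension $g+1$, with normal bundle $T_{Z^0}|_\Gamma$ in $\Sigma\times F$. Since $\Sigma\times_ZE$ is irreducible and dominates $\Lambda\times D$, the component $\Gamma$ dominates $\Lambda$. Since $\Sigma\times_ZE$ is smooth over $\Sigma$, any subvariety of $\Sigma$ fixed in advance has preimage of at least the same codimension in $\Gamma$. On $\Gamma$ we have $\xi\equiv h$. Set
\[
\lambda=\xi^{g+1}\cdot\Gamma,\qquad\delta=\xi^g\cdot\eta\cdot\Gamma>0.
\]

The zeros of $s$ lie in finitely many fibers of $\pi$, and $s$ vanishes identically on none of them. So $s$ has no zero on $\Gamma$, by $(*)$. Nor is $s$ proportional to $s_F$ at a point of $\Gamma$. Over $t\in\Lambda\cap E$ this would mean that $F=F_t$. Over each of the finitely many other $t$, it would mean that $F$ meets the image of the rational map $\Sigma_t\map\p(N)$ given by $s$. This image has dimension at most $k<\dim D$, so it misses the general member.

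Thus $\pi^*\cO_\Lambda(-1)$ is a subbundle of $\cK|_\Gamma$, and $c_{g+1}(\cK\otimes\pi^*\cO_\Lambda(1))=0$ on $\Gamma$. In other words,
\begin{equation}\label{top}
b_{g+1}\lambda=b_g\delta.
\end{equation}
The splitting of the vector bundle on $\Lambda$ gives coordinate divisors $\Theta_i\in|\xi-a_i\eta|$. We have
\begin{equation}\label{effective}
\lambda-a_k\delta=\xi^g\cdot\Theta_k\cdot\Gamma\ge0.
\end{equation}

If $g=0$, these relations give $\delta=e\lambda\ge ea_k\delta$, so $e=1$. In case (2) of Lemma~\ref{numerics}, equation \eqref{top} gives $\lambda=\delta$. But then $\Theta_2\cap\Theta_3$ has finite preimage in the surface $\Gamma$, so
\[
0\le\Theta_2\cdot\Theta_3\cdot\Gamma=\lambda-(a_2+a_3)\delta\le-\delta
\]
by \eqref{splitting}. This excludes that case, and $e=1$ always.

Now \eqref{top} gives $\lambda=\delta$, and \eqref{effective} gives $a_{g+1}=\dots=a_k=1$. By \eqref{tangent}, $-K_{Z^0}|_F=(k+2)h$. Adjunction yields
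\[
K_\Gamma=(K_\Sigma+K_F-K_{Z^0})|_\Gamma\equiv-k\xi+(k-g-2)\eta.
\]
Since $\lambda>0$, the map $\Gamma\to F$ is generically finite. So $g$ general hyperplanes of $F$ cut out a smooth irreducible curve on $\Gamma$. Its canonical degree is $(g-k)\lambda+(k-g-2)\delta=-2\delta$. Hence $\delta=1$, and the fibers of $\Gamma\to\Lambda$ are connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{boundary}(1)]
Since $e=1$, either $c=2$ and $\cK\cong\cO_F(-1)$, or $c=k+1$ and $\cK\cong\Omega_F(1)$. Set $M=\Gr(c,k+2)$, viewed as the variety of $(c-1)$-planes in $\p^{k+1}$. In both cases $\dim M=\dim Z$.

Fix a general member $F$. As $H^1(\cK^\vee)=0$, we have $N|_F\cong\cO_F\oplus\cK$. So $|\cO(1)|$ defines a surjective morphism $\mu:\p(N|_F)\to\p^{k+1}$ with general fiber $\p^g$. It contracts the components of the general fiber of $F\times_ZE\to D$, which also have dimension $g$. Hence the latter map factors through $\mu$ and a generically finite dominant map $\p^{k+1}\map D$. Choose a dense open set $\Omega\subset\p^{k+1}$ on which this map is \'etale and such that $\mu^{-1}(\Omega)\subset F\times_ZE$.

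Set $E_\Omega=\Omega\times_DE$. The morphism $E_\Omega\to Z^0$ is smooth, and we call the connected components of its fibers \emph{leaves}. A leaf $\Phi$ over $x$ is \'etale over $\p(N_x)$ and quasi-finite over $\Omega$.

We claim that, for a general leaf, $\Phi\to\p(N_x)$ is birational and the induced map $\p(N_x)\map\p^{k+1}$ is a linear embedding. Since the triple $(x,\Lambda,F)$ may be taken general, Proposition~\ref{pencil} applies. For each component $\Gamma$ of $\Sigma\times_ZF$, the homomorphism $s$ gives a morphism
\[
\Gamma\to\p(N|_F)\xrightarrow{\ \mu\ }\p^{k+1}
\]
that pulls $\cO(1)$ back to $\pi^*\cO_\Lambda(1)$. As $\Gamma\to\Lambda$ has connected fibers, this morphism factors through a linear embedding of $\Lambda$. The preimage of $\Lambda$ in $E_\Omega$ is contained in the union of the graphs of these embeddings. The preimage of $\Lambda$ in $\Phi$ is irreducible: this is clear if $c=2$, and follows from Bertini's theorem otherwise. So it lies in a single graph, and the claim follows.

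The general leaves are parametrized by a variety $Z'$ generically finite over $Z$, and the claim defines a map $Z'\map M$. Suppose that this map contracts a curve $C$ through a general point $a\in Z'$, lying over $x$. The leaves parametrized by $C$ then have the same image $\Pi\subset\p^{k+1}$, up to closure. A general point of $\Pi$ corresponds to a general $w\in\p(N_x)$, and it gives a curve through $(a,w)$ in $C\times_ZF_w$. This contradicts Lemma~\ref{common}. So $Z'\map M$ is generically finite, and therefore dominant.

We obtain a dominant map $E_\Omega\map\p(S)\subset\p^{k+1}\times M$ over $\p^{k+1}$. On the fiber over a general $\omega\in\Omega$, it sends $u$ to the image of $\cK_u\to T_\omega\Omega$, a point of $\Gr(c-1,k+1)\cong\p^k$. This map is dominant and is given by sections of $\det\cK^\vee=\cO(1)$, so it is an isomorphism. After shrinking $\Omega$, we have $E_\Omega\cong\p(S)|_\Omega$.

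Let $M^0\subset M$ be the set of $(c-1)$-planes that meet $\Omega$. Its complement has codimension at least $2$, and is finite if $c=k+1$. The morphism $\p(S)|_\Omega\to M^0$ is smooth and surjective with connected fibers, and the smooth morphism $E_\Omega\to Z^0$ is constant on its general fibers. Hence the latter descends to an \'etale morphism $j:M^0\to Z^0$.

Finally, the \'etale map $\p(S)|_\Omega\to\p(j^*N)$ is linear on the general fiber over $M^0$. So it comes from a homomorphism $S(i)\to j^*N$, for some integer $i$, which vanishes along no divisor. Wherever this homomorphism is nonzero it is invertible, because the \'etale map is dominant on every fiber. Thus its determinant has no zeros. Comparing degrees on lines gives $i=0$.
\end{proof}

\section{Proof of Theorem~\ref{boundary}(2) and Corollary~\ref{contraction}}\label{sec:unsplit}

We keep the notation of section~\ref{sec:boundary} and assume that $H$ is unsplit.

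\begin{lemma}\label{morphism}
The map $j$ extends to a finite morphism $M\to X$ that sends every line birationally onto an $H$-curve.
\end{lemma}

\begin{proof}
Embed $X$ in a projective space, and let $b$ be the degree of the $H$-curves. A general line of $M$ comes from a line in a fiber of $E_\Omega\to\Omega$. So it lies in $M^0$ and maps birationally onto an $H$-curve. Hence $j$ is given by sections of $\cO_M(b)$ with no common zero in $M^0$.

Suppose that they have a common zero $y$, and choose a line $\ell\subset M$ through $y$ that meets $M^0$. The closure of $j(\ell\cap M^0)$ is a curve of degree less than $b$, and it is contained in a limit of $H$-curves. This is impossible, as $H$ is unsplit. So $j$ is a morphism. It is finite because $\cO_M(b)$ is ample, and the last assertion follows again from unsplitness.
\end{proof}

\begin{prop}\label{immersion}
The morphism $j:M\to X$ is an immersion with normal bundle $S$.
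\end{prop}

\begin{proof}
The kernel of $j^*\Omega_X\to\Omega_M$ is reflexive and agrees with $S^\vee$ on $M^0$. So there is an exact sequence
\[
0\to S^\vee\to j^*\Omega_X\to\Omega_M\to\cQ\to0.
\]
The sheaf $\cQ$ has projective dimension at most $2$, so every component of its support has codimension at most $2$. It is therefore enough to prove that $j$ is an immersion outside a set of codimension at least $3$. If $c=k+1\ge3$, this holds because $M\setminus M^0$ is finite. From now on let $c=2$.

We first show that $M=\tilde Z$. The finite morphism $M\to\tilde Z$ is \'etale outside a set of codimension at least $2$, and $M$ is simply connected. So it is Galois. Its group preserves $S$, and hence lies in $\operatorname{PGL}_{k+2}$. A nontrivial element of finite order has independent eigenvectors $v_1,v_2,v_3$, with distinct eigenvalues on $v_1$ and $v_2$. It acts nontrivially on the line of $M$ formed by the planes containing $v_3$ in $\langle v_1,v_2,v_3\rangle$. This contradicts Lemma~\ref{morphism}, so the group is trivial.

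Let $x\in Z$ be general. We claim that $\p(N_x)\subset W'$. Let $\cG\subset\Gr(k,T_X)$ be the closure of the section over $X^0$ defined by $T_{X^0/T^0}$. Each point of the fiber $\cG_x$ is a limit along a curve whose general point lies over $X^0$. Applying Lemma~\ref{extension} to this curve, we get a limit map $\nu:\p^k\to Z$. It lifts to $M$, and the lift is a linear embedding for degree reasons. So $\cG_x$ consists of tangent spaces to $k$-planes of $M$ through $x$.

These $k$-planes are the following. For each point $w$ of the line $\p(S_x)=\p(N_x)$ in $\p^{k+1}$, there is the set of lines through $w$. If $k=2$ there is also a second pencil of planes, disjoint from the first. The fiber $\cG_x$ contains the first pencil, and it is connected by Zariski's main theorem. So it equals the first pencil.

Suppose that $w\in\p(N_x)\setminus W'$. The total transform of $w$ under $W\map\cG$ has positive dimension, so it is all of $\cG_x$. Let $w'\in\p(N_x)$ be general. There is then a curve germ $\gamma(z)$ in $W$, with $\gamma(0)=w$ and $\gamma(z)\in X^0$ for $z\ne0$, along which the fibers of $\varphi^0$ converge to $F_{w'}$. More precisely, Lemma~\ref{extension} gives a family of maps $\nu_z:\p^k\to X$ with $\nu_z(o)=\beta(\gamma(z))$, such that $\nu_0$ parametrizes $F_{w'}$.

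Let $q:\p^k\times T\to X$ be the family constructed at $w'$ in the proof of Proposition~\ref{limit}. We may assume that $\nu_0=q(\cdot,w')$, with the same marked point $o$. The normal bundle of $\nu_0$ has a filtration with quotients $T_{\p^k}(-1)$, $\cO$ and $\cO(-1)$. So it has at most $k+2=\dim T$ independent sections. On the other hand, $T_{w'}T$ injects into its space of sections: a vector transverse to $D_T$ has nonzero image in $N$, and by \eqref{tangent} a vector tangent to $D_T$ maps to zero only if it is a section of $\cK=\cO(-1)$.

Therefore $\operatorname{Aut}(\p^k)\times T\to\Hom(\p^k,X)$ is a local isomorphism at $(\mathrm{id},w')$. It follows that $\beta(\gamma(z))=q(u_z)$ for points $u_z$ tending to $o(w')$. Since $q$ lifts to $W$ near $o(w')$, we get $\gamma(0)=w'$. This contradiction proves the claim.

By Proposition~\ref{limit}, $\p(N_x)\subset E$. So $Z^0$ contains every line of $\p^{k+1}$ that meets the line $x$. As $x$ runs through a dense open subset of $M$, the lines $x$ cover an open subset of $\p^{k+1}$. Its complement is disjoint from a line, so it has codimension at least $2$. The lines contained in this complement form a subset of $M$ which is empty or has codimension at least $4$. Outside it $j$ is an immersion, as required.
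\end{proof}

\begin{proof}[Proof of Theorem~\ref{boundary}(2)]
By Proposition~\ref{immersion}, $M$ embeds in a complex manifold $\tilde X$ in such a way that $j$ extends to a local biholomorphism $\tilde X\to X$. The blowup of $\tilde X$ along $M$ has exceptional divisor $\p(S)$. The fibers of $\p(S)\to\p^{k+1}$ have trivial normal bundle in this blowup. By \cite{kodaira}, their small deformations fill a neighborhood of $\p(S)$. Each deformation is a $\p^k$ on which the divisor $\p(S)$ has degree zero, so it is contained in $\p(S)$ or disjoint from it.

The deformations disjoint from $\p(S)$ are immersed in $X$ with trivial normal bundle. For a line $\ell\subset M$ we have $H^1(\ell,j^*T_X)=0$, because $S|_\ell\cong\cO^{\oplus c-1}\oplus\cO(-1)$. So $\Hom(\p^1,X)$ is smooth at $j|_\ell$, and the small deformations of $j|_\ell$ are birational onto $H$-curves. By Lemma~\ref{criterion}, after shrinking $\tilde X$, the set $\tilde X\setminus M$ maps into $X^0$.

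Hence, for each $y\in M$, the germ of $X\setminus X^0$ at $j(y)$ is the image of the germ of $M$ at $y$. So $Z$ is smooth and meets no other component of $X\setminus X^0$. The morphism $M\to Z$ is finite and \'etale, and it is an isomorphism because $\chi(\cO_M)=1$.

Let $\hat X$ be the blowup of $X$ along $X\setminus X^0$. We have seen that $\hat X$ is covered by copies of $\p^k$ with trivial normal bundle whose general deformations are fibers of $\varphi^0$. Lemma~\ref{leaves}, applied to their deformation families, extends $\varphi^0$ to a $\p^k$-bundle $\hat X\to\hat T$ over a smooth projective variety. Each exceptional divisor is the preimage of a divisor $\p^{k+1}\subset\hat T$ with normal bundle $\cO(-1)$. By the Castelnuovo--Kodaira contraction criterion, these disjoint divisors blow down to points of a smooth projective variety $Y$. The morphism $\hat X\to Y$ contracts the fibers of $\hat X\to X$, so it descends to the required morphism $X\to Y$.
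\end{proof}

\begin{proof}[Proof of Corollary~\ref{contraction}]
A smooth Fano $k$-fold on which every rational curve has anticanonical degree at least $k+1$ is $\p^k$ \cite{CMS}. So the general fiber of $f$ is $\p^k$. Its lines belong to a covering family $H$ with $\cC_x\cong\p^{k-1}$ linear. This family is unsplit, because its curves have minimal anticanonical degree in the extremal ray.

Any curve $C$ that is contracted by $f$ and meets $X^0$ lies in a fiber of $\varphi^0$. Otherwise we could choose a divisor in $T^0$ that meets $\varphi^0(C\cap X^0)$ without containing it. The closure of its preimage would be positive on $C$ and zero on $H$-curves, although these are numerically proportional.

As $f$ has connected fibers, it follows that every fiber of $\varphi^0$ is a whole fiber of $f$. By Zariski's main theorem, $T^0$ is the open subset $Y\setminus f(X\setminus X^0)$ of $Y$. Theorem~\ref{main}(2) gives
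\[
\dim f(X\setminus X^0)\le\dim X-2k-2=\dim Y-(k+2).
\]

For the last assertion, let $Y_1\subset Y$ be a general complete intersection of very ample divisors with $\dim Y_1=k+2$. Then $Y_1$ is normal, and $X_1=f^{-1}(Y_1)$ is smooth and connected of dimension $2k+2$. The lines in the general fibers of $X_1\to Y_1$ belong to an unsplit family. Let $X_1^0$ be the corresponding open set. Theorem~\ref{boundary} gives a morphism $X_1\to Y_2$ onto a smooth variety, extending the bundle structure on $X_1^0$. The map $f|_{X_1}$ factors through a birational morphism $Y_2\to Y_1$.

The fibers of the bundle $X_1^0$ have trivial normal bundle in $X$, so $X_1^0\subset X^0$ by Lemma~\ref{criterion}. The image of $X_1^0$ in $Y_2$ has finite complement. A curve contracted by $Y_2\to Y_1$ would therefore be dominated by a curve which is contracted by $f$, meets $X^0$, and lies in no fiber of $\varphi^0$. We have seen that there is no such curve, so $Y_2\cong Y_1$. Hence $Y$ is smooth along $Y_1$, and the reduced fibers over $Y_1\setminus T^0$ are $\p^{k+1}$ or $\Gr(2,k+2)$.
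\end{proof}

\end{document}
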